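\documentclass[a4paper,11pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exple}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{On differentially algebraic exponential generating series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sl Abstract: We prove that the exponential generating series of an
integer sequence of subexponential growth satisfies an algebraic
differential equation if and only if its ordinary generating series is
rational. No condition is imposed on the equation. A second theorem treats
integer sequences of exponential growth whose ordinary series has a suitable
parametrisation on the unit disc, for instance by modular forms. For these,
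a differentially algebraic exponential series is always D-finite. This
settles the problem of Pak and Yeliussizov for both classes of sequences.
The proofs use the fact that the $p$-th derivative of an exponential series
with integer coefficients solves the linearised equation modulo $p$.}

\section{Introduction}

A sequence $\alpha_0,\alpha_1,\dots$ has an ordinary and an exponential
generating series, which we always denote by
$$A=\sum_{n=0}^\infty\alpha_nX^n\qquad\hbox{and}\qquad
a=\sum_{n=0}^\infty\alpha_n\frac{X^n}{n!}\ .$$
Exponential series of integer sequences form a ring $\mathcal H$, the ring
of {\it Hurwitz series} \cite{H}. Bacher \cite{Ba} showed that the map
$a\longmapsto\exp(a)$, defined for $\alpha_0=0$, preserves rationality and
algebraicity of the {\it ordinary} series modulo a prime $p$. Thus a
non-linear relation between exponential series can have linear consequences
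modulo $p$. We use this phenomenon here to obtain results in characteristic
zero.

A series $f\in\mathbb C[[X]]$ is {\it differentially algebraic} if
$P(X,f,f',\dots,f^{(t)})=0$ for some non-zero
$P\in\mathbb C[X,Y_0,\dots,Y_t]$, and {\it differentially transcendental}
otherwise. The equation has {\it order} at most $t$. Its {\it degree} is the
total degree of $P$ in $Y_0,\dots,Y_t$. The series is {\it D-finite} if it
satisfies such an equation which is linear.

The series $A$ is D-finite if and only if $a$ is D-finite. Non-linear
equations behave differently. The Bell numbers have the differentially
algebraic exponential series $e^{e^X-1}$, but Klazar \cite{Kl} proved that
their ordinary series is differentially transcendental. Pak and Yeliussizov
\cite[Open Problem 2.4]{Pa} asked whether this is a general rule:

\medskip
\centerline{\it If $A$ and $a$ are both differentially algebraic, are they
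D-finite?}
\medskip

\noindent Bostan, Di Vizio and Raschel \cite{BDR} confirmed this for many
families of sequences, whose ordinary series satisfy a functional equation
similar to the one used by Klazar. Our results require no functional or
differential equation for $A$.

\begin{thm}\label{thmrat}
Let $\alpha_0,\alpha_1,\dots$ be integers with
$\limsup|\alpha_n|^{1/n}\leq1$. Then the following are equivalent:

\ \ (i) $a$ is differentially algebraic.

\ \ (ii) $A$ is rational.
\end{thm}

For such sequences, (ii) means that $\alpha_n$ is a quasi-polynomial in $n$
for large $n$. The bound $1$ cannot be increased: the series
$\sum_n\binom{2n}{n}^2X^{kn}$ is D-finite and transcendental, and its
coefficients have growth rate $16^{1/k}$.

\begin{cor}\label{corfinite}
A complex sequence taking only finitely many values has a differentially
algebraic exponential generating series if and only if it is ultimately
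periodic.
\end{cor}

\begin{exple}
The exponential generating series of each of the following sequences is
differentially transcendental: the partition numbers, the coefficients of
the modular invariant $j$, Ramanujan's function, the M\"obius function, the
characteristic functions of the primes and of the squares, and the digits of
any irrational number in any base. In contrast, $\sum X^{n^2}$ is
differentially algebraic by a theorem of Jacobi.

Set partitions with block sizes in a given set $S$ of positive integers are
counted by $\exp\left(\sum_{n\in S}X^n/n!\right)$. This series is
differentially algebraic if and only if $S$ is ultimately periodic. By
\cite{Ba}, this is also the condition for the associated ordinary series to
be rational modulo $p$.
\end{exple}

Many differentially algebraic series of enumerative combinatorics have
exponentially growing coefficients and are parametrised by theta functions.
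In order to include them, we denote by $\mathcal F$ the ring of holomorphic
functions $f$ on the disc $|q|<1$ which satisfy
$$\log|f(q)|\leq C(1-|q|)^{-\kappa}$$
for some constants $C,\kappa$. Its field of fractions $\mathcal M$ is closed
under $d/dq$ and contains all power series with polynomially bounded
coefficients.

\begin{thm}\label{thmparam}
Let $A\in\mathbb Z[[X]]$ have a positive radius of convergence. Suppose that
there is a function $\varphi\in\mathcal M$ with $\varphi(0)=0$ and
$|\varphi'(0)|\geq1$ such that the germ $A\circ\varphi$ extends to an element
of $\mathcal M$. Then the following are equivalent:

\ \ (i) $a$ is differentially algebraic.

\ \ (ii) $A$ is D-finite.

\noindent If $\varphi$ is holomorphic and injective, they are also
equivalent to:

\ \ (iii) $A$ is algebraic.
\end{thm}

The essential case is $|\varphi'(0)|=1$. It is the limiting case excluded by
Andr\'e's algebraicity criterion (Theorem \ref{thmandre} below), and it
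contains uncountably many series $A$.

\begin{exple}
We set $F=\sum_{n\geq0}\binom{2n}{n}^2X^n$ and
$$\vartheta=\sum_{n\in\mathbb Z}q^{n^2},\qquad
m=q\,\vartheta^{-4}\Big(\sum_{n\geq0}q^{n^2+n}\Big)^4=q-8q^2+\dots$$
Jacobi's identity $F(m)=\vartheta^2$ shows that Theorem \ref{thmparam}
applies, with $\varphi=m$, to the series $A=1-1/F$. It counts walks on
$\mathbb Z^2$ with first return to the origin at time $2n$. The logarithmic
singularity of $F$ at $1/16$ makes $F'/F$ transcendental, so $1/F$ is not
D-finite by \cite{HS}.

The series $A=X+5X^2+33X^3+\dots$ counting planar Eulerian orientations is
not D-finite either, see \cite[Theorem 1.2]{BE}. The formula given there can
be written as
$$A(\varphi)=\frac{\varphi-2\varphi^2-m}{4\varphi^2}\qquad\hbox{with}\qquad
\varphi=\int_0^mF=\frac14\,m(1-16m)F'(m)=q+\dots\in\mathcal M\ .$$

In both cases $A$ is differentially algebraic, whereas $a$ is differentially
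transcendental by Theorem \ref{thmparam}.
\end{exple}

Theorems \ref{thmrat} and \ref{thmparam} answer the question of Pak and
Yeliussizov for all sequences to which they apply. We do not answer it for
arbitrary sequences. Remark \ref{remtheta} shows that integrality is
essential for our statements.

Theorem \ref{thmrat} has the following uniform version.

\begin{thm}\label{thmgap}
For all $t,d\geq1$ there is a computable constant $c(t,d)>1$ with the
following property. If $a\in\mathcal H$ satisfies an algebraic differential
equation of order at most $t$ and degree at most $d$, and if
$\limsup|\alpha_n|^{1/n}<c(t,d)$, then $a$ is D-finite.
\end{thm}

All three theorems come from one inequality. It says that a linear operator
with small coefficients cannot almost annihilate $a$ and leave a small
non-zero remainder. We write $\theta=X\frac{d}{dX}$.

\begin{prop}\label{propkey}
Let $t,d,\gamma\geq1$. Suppose that $a\in\mathcal H$ satisfies an algebraic
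differential equation of order at most $t$ and degree at most $d$, and that
$\alpha_n=O(\gamma^n)$. Given an integer $J\geq1$, set
\begin{equation}\label{eqdelta}
\Lambda=\log\big((t+1)(Jd(\gamma+1)+1)\big),\qquad
\delta=\frac1{2(t+1)(2\Lambda+4)^{t+1}}\ .
\end{equation}
The following holds for all sufficiently large $N$. If an operator
$$R=\sum_{0\leq i\leq N/2}\ \sum_{0\leq j<J}c_{ij}\frac{X^i}{i!}\theta^j
\qquad(c_{ij}\in\mathbb Z)$$
satisfies $R(a)=\beta X^N/N!+O(X^{N+1})$ with $\beta\neq0$, then
$$t\log\|R\|+\log|\beta|\geq\delta N\ ,$$
where $\|R\|=\max|c_{ij}|$.
\end{prop}

The point is that $\delta$ decreases only like a power of $1/\log J$. Under
the hypotheses of Theorem \ref{thmrat} or \ref{thmparam}, and if $a$ is not
D-finite, Siegel's lemma yields operators for which the left-hand side
divided by $N$ decreases like a power of $1/J$.

We now describe the relation to earlier work. For linear equations, Theorem
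\ref{thmrat} follows from the theorem of P\'olya and Carlson \cite{Ca}; see
\cite{BC,BNZ,BCNZ} for extensions of the linear case to algebraic
coefficients and to several variables. For non-linear equations, the gap
theorem of Lipshitz and Rubel \cite{LR} covers series whose exponents
satisfy $n_{k+1}/n_k\to\infty$.

If $a$ is a component of a solution in $\mathcal H^k$ of a system $y'=P(y)$
with integer polynomial right-hand side, one can argue as in \cite{Ba}.
Since $p$-th powers are constant in $\mathcal H/p\mathcal H$, the components
generate modulo $p$ a finite ring which is stable under differentiation.
Hence $A$ is rational modulo $p$, and this settles the case of bounded
integer sequences for such systems. The argument breaks down when the
equation is singular at the origin. For instance, $\binom{2n}{n}$ is not
ultimately periodic modulo $3$. We therefore use a weaker congruence, valid
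for every equation, together with many large primes at once.

The general plan is to construct a linear recurrence by the pigeonhole
principle and to show that its first failure would be divisible by too many
primes. It is due to Perelli and Zannier \cite{PZ} (see also \cite{DR}), who
applied it to sequences with $\alpha_{n+p}\equiv\alpha_n\pmod p$. Estimating
a remainder through a parametrisation is borrowed from the algebraicity
criteria of the Chudnovskys and of Andr\'e, see \cite{An,CDT}. The use of
minors in Section \ref{sectkey} is inspired by Shidlovskii's lemma. The new
ingredient is Proposition \ref{propkey}.

Sections \ref{secthurwitz} and \ref{sectop} collect elementary facts on
Hurwitz series and on differential operators. Proposition \ref{propkey} is
proved in Section \ref{sectkey}, and the remaining results in Section
\ref{sectproofs}.

\section{Hurwitz series modulo $p$}\label{secthurwitz}

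We call $f_0,f_1,\dots$ the {\it Hurwitz coefficients} of
$f=\sum f_nX^n/n!$. The derivation $\tau=d/dX$ acts on them as the shift.
Both $\tau$ and $\theta=X\tau$ preserve $\mathcal H$.

We write $f\ll Ce^{\Gamma X}$ if $|f_n|\leq C\Gamma^n$ for all $n$. Such
bounds can be multiplied: $f\ll Ce^{\Gamma X}$ and $g\ll C'e^{\Gamma'X}$
imply $fg\ll CC'e^{(\Gamma+\Gamma')X}$. A polynomial whose Hurwitz
coefficients are bounded by $C$ is $\ll Ce^X$.

\begin{lem}\label{lemderiv}
For every prime $p$, the map $\tau^p$ induces a derivation of
$\mathcal H/p\mathcal H$. It commutes with $\theta$ and annihilates the
polynomials of $\mathcal H$ of degree less than $p$.
\end{lem}

{\bf Proof} The first assertion follows from the Leibniz rule, since $p$
divides $\binom pk$ for $0<k<p$. The second follows from
$\tau^p\theta=\theta\tau^p+p\tau^p$. The third is clear.\hfill$\Box$

\begin{prop}\label{proplin}
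Let $a,t,d,\gamma$ be as in Proposition \ref{propkey} and set
$\Gamma=d(\gamma+1)$. There is an operator $L=\sum_{j=0}^u\ell_j\theta^j$
with $0\leq u\leq t$, $\ell_j\in\mathcal H$ and $\ell_u\neq0$ such that:

\ \ (i) $L(\tau^pa)\in p\mathcal H$ for every prime $p$.

\ \ (ii) For every $k\geq0$ there is a constant $C_k$ with
$\theta^k\ell_j\ll C_ke^{\Gamma X}$ for all $j$.
\end{prop}

{\bf Proof} Using $X^j\tau^j=\theta(\theta-1)\cdots(\theta-j+1)$, we rewrite
the equation as
$$P(X,a,\theta a,\dots,\theta^ta)=0$$
with $P\neq0$ of degree at most $d$ in $Y_0,\dots,Y_t$. This is a linear
dependence between series with rational coefficients, so we may take $P$
with integer coefficients. Among such $P$ we choose one of minimal degree in
$Y_0,\dots,Y_t$. This degree is positive. By minimality, the series
$$\ell_j=\frac{\partial P}{\partial Y_j}(X,a,\theta a,\dots,\theta^ta)
\in\mathcal H$$
are not all zero. Let $u$ be the largest index with $\ell_u\neq0$.

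Applying $\tau^p$ to the equation gives (i) by Lemma \ref{lemderiv}. The
series $\theta^k\ell_j$ is a polynomial of degree at most $d-1$ in
$a,\theta a,\theta^2a,\dots$ with coefficients in $\mathbb Z[X]$. Each
$\theta^ia$ is $\ll Ce^{(\gamma+1)X}$ for some $C$. This gives (ii), because
$(d-1)(\gamma+1)+1\leq\Gamma$.\hfill$\Box$

\section{Differential operators over $\mathbb Q((X))$}\label{sectop}

Let $\mathcal D=\mathbb Q((X))[\theta]$ be the ring of differential
operators with Laurent series coefficients. We write $YZ$ for the product of
two operators and $Z(f)$ for the image of a series $f$. We denote by $v$ the
$X$-adic valuation of $\mathbb Q((X))$, with $v(0)=\infty$.

For a non-zero operator $Z=\sum Z_j\theta^j$ we set $v(Z)=\min_jv(Z_j)$. Its
{\it indicial polynomial} is the non-zero polynomial $Q_Z(s)=\sum z_js^j$,
where $z_j$ is the coefficient of $X^{v(Z)}$ in $Z_j$. We have
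\begin{equation}\label{eqindicial}
Z\big(X^n+O(X^{n+1})\big)=Q_Z(n)X^{n+v(Z)}+O(X^{n+v(Z)+1})
\end{equation}
for all $n\in\mathbb Z$. Taking $n$ large shows that $v(YZ)=v(Y)+v(Z)$.

The {\it adjoint} of $Z$ is the operator $Z^*=\sum(-\theta)^jZ_j$. It
satisfies $(YZ)^*=Z^*Y^*$ and
\begin{equation}\label{eqadjoint}
v(Z^*)=v(Z),\qquad Q_{Z^*}(s)=Q_Z(-s-v(Z))\ .
\end{equation}
Iterating $g\theta^j=\theta g\theta^{j-1}-\theta(g)\theta^{j-1}$ gives
Lagrange's identity: for $f\in\mathbb Q((X))$ there is an operator
$\widehat Z$, depending on $f$, with
\begin{equation}\label{eqlagrange}
fZ=\theta\widehat Z+Z^*(f)\ .
\end{equation}
If $Z$ has order $k\geq1$, then
$\widehat Z=fZ_k\theta^{k-1}+(\hbox{terms of lower order})$. If $Z$ has order
$0$ or is zero, then $\widehat Z=0$.

\begin{lem}\label{lemdiv}
Let $L$ be as in Proposition \ref{proplin}, write $\ell=\ell_u$ and let
$J\geq1$. For every $Z\in\mathcal D$ of order less than $J+u$ there are
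unique operators $U$ and $E$, with $E$ of order less than $u$, such that
$$\ell^JZ=UL+E\ .$$
The operator $U$ has order less than $J$. Every coefficient of $E$ is a sum
of terms $\pm Z_jg_1\cdots g_J$, where each $g_h$ is of the form
$\theta^k\ell_i$. The number of terms and the integers $k$ are bounded in
terms of $J$ and $u$. In particular $v(E)\geq v(Z)$. If $Z$ has coefficients
in $\mathcal H$, then so have $U$ and $E$.
\end{lem}

{\bf Proof} If $Y$ has order at most $n$ and $n\geq u$, then
$\ell Y-Y_n\theta^{n-u}L$ has order at most $n-1$. This step does not
differentiate the coefficients of $Y$. Starting with $Z$, we perform it for
$n=J+u-1,\dots,u$. Uniqueness holds because a non-zero left multiple of $L$
has order at least $u$.\hfill$\Box$

\medskip
We call $E$ the {\it remainder} of $Z$. It depends
$\mathbb Q((X))$-linearly on $Z$, for multiplication on the left, and it
vanishes on left multiples of $L$. If $u=0$, it is always zero.

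\section{The lower bound}\label{sectkey}

This section proves Proposition \ref{propkey}. We fix $a$, $J$ and the
operator $L$ of Proposition \ref{proplin}. Implied constants depend on these
data, but not on $N$ or $R$. The integer $N$ is always assumed to be large.

The idea is the following. For a prime $p$ close to $N$, the series
$\tau^p(R(a))$ starts with $\beta X^{N-p}/(N-p)!$. Modulo $p$ it is the image
under $R$ of a solution of $L$. We construct an operator $M$, independent of
$p$, which almost annihilates such images. This forces $p$ to divide
$\beta\,Q_M(N)$, suitably normalised.

We use the scales
$$G_\rho=\delta(2\Lambda+4)^\rho N\qquad(0\leq\rho\leq t+1)\ .$$
They satisfy
\begin{equation}\label{eqscales}
G_0=\delta N,\qquad G_{\rho+1}\geq4G_\rho,\qquad
G_{t+1}=\frac N{2(t+1)}\ .
\end{equation}

For $0\leq k\leq u$, Lemma \ref{lemdiv} gives operators $U_k,E_k$ with
coefficients in $\mathcal H$ such that
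$$\ell^J\theta^kR=U_kL+E_k,\qquad E_k=\sum_{0\leq j<u}E_{kj}\theta^j\ .$$
The matrix $(E_{kj})$ has $u+1$ rows and $u$ columns. Let $\nu_\rho$ be the
smallest valuation of a $\rho\times\rho$ minor formed with the rows
$0,\dots,\rho-1$. By convention $\nu_0=0$ and $\nu_{u+1}=\infty$. We can
therefore fix an index $\rho\in\{0,\dots,u\}$ with
\begin{equation}\label{eqgap}
\nu_\rho\leq G_\rho\qquad\hbox{and}\qquad\nu_{\rho+1}>G_{\rho+1}\ .
\end{equation}

Choose a set $\mathcal C$ of $\rho$ columns for which the minimum $\nu_\rho$
is attained. For $0\leq k\leq\rho$, let $\Delta_k$ be the minor with columns
$\mathcal C$ and rows $\{0,\dots,\rho\}\setminus\{k\}$; an empty minor is
$1$. Thus $v(\Delta_\rho)=\nu_\rho$. We define
$$M=\ell^J\sum_{k=0}^\rho(-1)^{\rho-k}\Delta_k\theta^k,\quad
U=\sum_{k=0}^\rho(-1)^{\rho-k}\Delta_kU_k,\quad
E=\sum_{k=0}^\rho(-1)^{\rho-k}\Delta_kE_k\ .$$
These operators have coefficients in $\mathcal H$. The coefficient of
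$\theta^j$ in $E$ is the determinant with rows $0,\dots,\rho$ and columns
$\mathcal C$ followed by $j$. By (\ref{eqgap}) we obtain
\begin{equation}\label{eqM}
MR=UL+E,\qquad v(E)>G_{\rho+1},\qquad0\leq v(M)\leq G_\rho+O(1)\ .
\end{equation}
The polynomial
$$Q=v(M)!\ Q_M$$
belongs to $\mathbb Z[s]$, since its coefficients are Hurwitz coefficients of
index $v(M)$ of the coefficients of $M$. Its degree is at most
$\rho\leq t$.

\begin{lem}\label{lemnonzero}
We have $Q(N)\neq0$.
\end{lem}

{\bf Proof} Suppose that $Q_M(N)=0$. Then $\rho\geq1$. We shall split off a
first-order left factor of $M$, up to a small error, and contradict the
bound on $\nu_\rho$.

Set $G=\lceil3G_\rho\rceil$, so that $G\leq G_{\rho+1}$. Since $Q_M$ has at
most $t$ roots, it has an integer root $n$ with $N-tG\leq n\leq N$ such that
$Q_M(n-h)\neq0$ for $h=1,\dots,G$. We put $e=-n-v(M)$. By (\ref{eqscales}),
\begin{equation}\label{eqneg}
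e+G\leq-N+(t+1)G\leq0\ .
\end{equation}
By (\ref{eqindicial}) and (\ref{eqadjoint}),
$$M^*(X^{e+h})=Q_M(n-h)X^{e+h+v(M)}+O(X^{e+h+v(M)+1})\ .$$
The displayed coefficient vanishes for $h=0$ and is non-zero for
$1\leq h\leq G$. We can thus choose $x_1,\dots,x_G\in\mathbb Q$ successively
such that $f=X^e(1+x_1X+\dots+x_GX^G)$ satisfies
$$v(M^*(f))\geq e+G\ .$$

Let $y=U^*(f)$. Taking adjoints in (\ref{eqM}) gives
$L^*(y)=R^*(M^*(f))-E^*(f)$. Since $v(R)\geq0$ and $v(E)\geq G$, we get
$v(L^*(y))\geq e+G$. We claim that
\begin{equation}\label{eqy}
v(y)\geq e+G-O(1)\ .
\end{equation}
This is clear if $y=0$. If $v(y)$ is a root of the fixed polynomial
$Q_{L^*}$, then $v(y)\geq-O(1)$, and (\ref{eqy}) follows from (\ref{eqneg}).
Otherwise $v(y)=v(L^*(y))-v(L)$ by (\ref{eqindicial}), and (\ref{eqy})
follows again.

Now we multiply $MR=UL+E$ on the left by $f$ and apply (\ref{eqlagrange}) to
$M$ and $U$. With $Y=\widehat MR-\widehat UL$ this gives
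$$\theta Y=yL+fE-M^*(f)R\ .$$
Hence $v(Y)=v(\theta Y)\geq e+G-O(1)$. The operator $Y$ has order less than
$J+u$. Writing $\widehat M=\sum_{k<\rho}\widehat M_k\theta^k$, its remainder
is $\sum_{k<\rho}\widehat M_kE_k$. By Lemma \ref{lemdiv},
$$v\Big(\sum_{k<\rho}\widehat M_kE_{kj}\Big)\geq e+G-O(1)\qquad
(j\in\mathcal C)\ .$$
The square matrix $(E_{kj})_{k<\rho,\,j\in\mathcal C}$ has power series
entries and determinant $\Delta_\rho$. Cramer's rule thus gives
$v(\Delta_\rho\widehat M_{\rho-1})\geq e+G-O(1)$. On the other hand,
$\widehat M_{\rho-1}=f\ell^J\Delta_\rho$, so this valuation equals
$e+2\nu_\rho+Jv(\ell)$. We conclude that
$$3G_\rho\leq G\leq2\nu_\rho+O(1)\leq2G_\rho+O(1)\ .$$
This is impossible for large $N$, because $G_\rho\geq\delta N$.\hfill$\Box$

\begin{lem}\label{lemsize}
We have $\log|Q(N)|\leq t\log\|R\|+\Lambda G_\rho+O(\log N)$.
\end{lem}

{\bf Proof} For $k\leq t$, the coefficients of the operator $\theta^kR$ are
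polynomials whose Hurwitz coefficients are $O(N^t\|R\|)$. Lemma \ref{lemdiv}
and Proposition \ref{proplin} (ii) give
$$E_{kj}\ll O(N^t)\,\|R\|\,e^{(J\Gamma+1)X}\ .$$
Each coefficient of $M$ is, up to sign, the product of $\ell^J$ and of a
determinant of size $\rho\leq t$ in the $E_{kj}$. It is therefore
$$\ll O(N^{t^2})\,\|R\|^t\,e^{(t+1)(J\Gamma+1)X}\ .$$
Since $(t+1)(J\Gamma+1)=e^\Lambda$, the coefficients of $Q$ are
$O(N^{t^2}\|R\|^te^{\Lambda v(M)})$. We conclude by (\ref{eqM}).\hfill$\Box$

\begin{lem}\label{lemprimes}
Every prime $p$ with $N-\frac12G_{\rho+1}\leq p\leq N$ divides
$\beta\,Q(N)$.
\end{lem}

{\bf Proof} We set $r=N-p$ and
$$w=\tau^p(R(a))=\beta\frac{X^r}{r!}+O(X^{r+1})\ .$$
By (\ref{eqscales}) and (\ref{eqM}) we have
\begin{equation}\label{eqrange}
r+v(M)\leq G_{\rho+1}\leq N/2<p\ .
\end{equation}
The coefficients of $R$ are polynomials of degree less than $p$. Lemma
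\ref{lemderiv} thus shows that $w\equiv R(\tau^pa)$ modulo $p\mathcal H$.
Proposition \ref{proplin} (i) and (\ref{eqM}) give
$$M(w)\equiv U(L(\tau^pa))+E(\tau^pa)\equiv E(\tau^pa)\pmod{p\mathcal H}\ .$$
The series $E(\tau^pa)$ has valuation larger than $G_{\rho+1}$. Hence $p$
divides the Hurwitz coefficient of index $r+v(M)$ of $M(w)$. By
(\ref{eqindicial}), this coefficient is
$$\binom{r+v(M)}{r}\,\beta\,Q(r)\ .$$
The binomial coefficient is prime to $p$ by (\ref{eqrange}), and
$Q(r)\equiv Q(N)\pmod p$.\hfill$\Box$

\medskip
{\bf Proof of Proposition \ref{propkey}} The integer $\beta\,Q(N)$ is
non-zero by Lemma \ref{lemnonzero}. Lemma \ref{lemprimes} and the prime
number theorem give
$$\log|\beta\,Q(N)|\geq\frac12G_{\rho+1}-o(N)=(\Lambda+2)G_\rho-o(N)\ ,$$
where the error term is independent of $R$. Together with Lemma
\ref{lemsize} this yields
$$t\log\|R\|+\log|\beta|\geq2G_\rho-o(N)\ .$$
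Since $G_\rho\geq\delta N$, the right-hand side is at least $\delta N$ for
large $N$.\hfill$\Box$

\section{Proofs}\label{sectproofs}

We use the following standard facts, see \cite[Chapter 6]{St}. Rational and
algebraic series are D-finite, and $A$ is D-finite if and only if $a$ is. In
Theorems \ref{thmrat} and \ref{thmparam}, assertion (i) therefore follows
from each of the other assertions.

\begin{lem}\label{lemsiegel}
Suppose that $a\in\mathcal H$ is not D-finite and that
$\alpha_n=O(\gamma^n)$ with $\gamma\geq1$. Fix an integer $\lambda\geq2$ and
set $J=\lambda^2$. For every integer $I\geq1$ there is an operator
$$R=\sum_{0\leq i<I}\ \sum_{0\leq j<J}c_{ij}\frac{X^i}{i!}\theta^j\qquad
(c_{ij}\in\mathbb Z)$$
such that $R(a)$ has finite valuation $N\geq\lambda I$ and
\begin{equation}\label{eqheight}
\log\|R\|\leq\frac{\log(\gamma+1)}{\lambda-1}\,N+O(\log N)\ .
\end{equation}
The implied constant does not depend on $I$.
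\end{lem}

{\bf Proof} The Hurwitz coefficients of $R(a)$ are
\begin{equation}\label{eqbeta}
\beta_n=\sum_{i\leq n}\ \sum_jc_{ij}\binom ni(n-i)^j\alpha_{n-i}\ .
\end{equation}
The conditions $\beta_n=0$ for $n<\lambda I$ form a system of $\lambda I$
linear equations in $\lambda^2I$ unknowns. Its coefficients are integers,
bounded by some $H=O((\lambda I)^J(\gamma+1)^{\lambda I})$. Siegel's lemma
\cite[Lemma 2.9.1]{BG} provides a non-zero integer solution with
$\|R\|\leq(\lambda^2IH)^{1/(\lambda-1)}$. Since $a$ is not D-finite,
$R(a)\neq0$.\hfill$\Box$

\medskip
These operators satisfy $I\leq N/\lambda\leq N/2$, and $N$ tends to infinity
with $I$. Proposition \ref{propkey} thus applies to them for large $I$, with
$\beta=\beta_N$.

\medskip
{\bf Proof of Theorem \ref{thmgap}} We take $\gamma=2$ and $J=\lambda^2$ in
(\ref{eqdelta}). Then $1/\delta=O((\log\lambda)^{t+1})$. We can thus fix
$\lambda\geq2$, depending only on $t$ and $d$, such that
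\begin{equation}\label{eqlambda}
\frac{(t+1)\log3}{\lambda-1}+\frac{\log(e\lambda)}\lambda<\frac\delta2\ .
\end{equation}
We set $c(t,d)=e^{\delta/2}$, which is less than $2$.

Suppose that $a$ satisfies the hypotheses of the theorem and is not
D-finite. Let $R$ be given by Lemma \ref{lemsiegel}. We have
$\alpha_n=O(e^{\delta n/2})$ and
$\sum_{i\leq N/\lambda}\binom Ni\leq(e\lambda)^{N/\lambda}$. Hence
(\ref{eqbeta}) gives
$$\log|\beta_N|\leq\log\|R\|+
\Big(\frac{\log(e\lambda)}\lambda+\frac\delta2\Big)N+O(\log N)\ .$$
By (\ref{eqheight}) and (\ref{eqlambda}), we get
$t\log\|R\|+\log|\beta_N|<\delta N$ for large $I$. This contradicts
Proposition \ref{propkey}.\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{thmrat}} If $a$ is differentially algebraic, then
$a$ and $A$ are D-finite by Theorem \ref{thmgap}. So $A$ has only finitely
many singularities on the unit circle. By the theorem of P\'olya and Carlson
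\cite{Ca}, a series in $\mathbb Z[[X]]$ converging in the open unit disc is
either rational or has the unit circle as a natural boundary. Hence $A$ is
rational.\hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{corfinite}} An ultimately periodic sequence has
a rational ordinary series, so that $a$ is D-finite.

Conversely, suppose that $a$ is differentially algebraic. Let
$\omega_1,\dots,\omega_k$ be a basis of the additive group generated by the
values $\alpha_n$. We write $a=\sum\omega_ia_i$, where the
$a_i\in\mathcal H$ have bounded Hurwitz coefficients. For every field
automorphism $\sigma$ of $\mathbb C$, the series $\sum\sigma(\omega_i)a_i$ is
differentially algebraic.

The span of the vectors $(\sigma(\omega_1),\dots,\sigma(\omega_k))$ is stable
under all automorphisms of $\mathbb C$. Its reduced echelon basis is thus
fixed by them and has rational entries. Since the $\omega_i$ are linearly
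independent over $\mathbb Q$, the span is $\mathbb C^k$. Differentially
algebraic series form a complex vector space, so every $a_i$ is
differentially algebraic. By Theorem \ref{thmrat}, the Hurwitz coefficients
of $a_i$ satisfy a linear recurrence with constant coefficients. Being
bounded integers, they are ultimately periodic.\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{thmparam}, (i) implies (ii)} Suppose that $a$ is
differentially algebraic and not D-finite. We fix $t,d,\gamma$ as in
Proposition \ref{propkey}.

The functions $\varphi$, $1/\varphi'$ and $A\circ\varphi$ belong to
$\mathcal M$ and are regular at $0$. There is thus $S\in\mathcal F$ with
$S(0)=1$ such that $S\varphi$, $S/\varphi'$ and $S\cdot(A\circ\varphi)$
belong to $\mathcal F$. We choose $C_0>0$ and an integer $\kappa\geq1$ such
that, for every integer $\mu\geq4$, the functions $S$, $S'$, $S\varphi$ and
$S/\varphi'$ are bounded on $|q|\leq1-1/\mu$ by
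$$T=\exp(C_0\mu^\kappa)\ .$$
We fix a large $\mu$ and apply Lemma \ref{lemsiegel} with
$\lambda=\mu^{\kappa+1}$ and $I\geq J=\lambda^2$. Implied constants may depend
on $\mu$, but not on $I$. By (\ref{eqbeta}), the ordinary series associated
with $R(a)$ is
\begin{equation}\label{eqB}
B=\sum_{n\geq N}\beta_nX^n=\sum_{i,j}c_{ij}\frac{X^i}{i!}
\Big(\frac d{dX}\Big)^i\big(X^i\theta^jA\big)\ .
\end{equation}

We substitute $X=\varphi(q)$. For a holomorphic function $f$ of $q$ we have
\begin{equation}\label{eqD}
\frac d{dX}\Big(\frac f{S^k}\Big)=
\frac{(S/\varphi')(f'S-kfS')}{S^{k+2}}\ ,
\end{equation}
where primes denote derivatives with respect to $q$. The operator $\theta$
thus raises the exponent of $S$ in the denominator by $3$. For $i<I$ and
$j<J$ we can therefore write $X^i\theta^jA=f_0/S^{i+3J}$, where $f_0$ is
holomorphic and is $O(T^i)$ on $|q|\leq1-1/\mu$.

For $h\leq i$, the $h$-th derivative of this function with respect to $X$ is
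$f_h/S^{i+3J+2h}$ with $f_h$ holomorphic. The exponent of $S$ is at most
$6I$. Let $m_h$ be the maximum of $|f_h|$ on $|q|\leq1-1/\mu-h/(\mu I)$.
Cauchy's inequality and (\ref{eqD}) give
$$m_{h+1}\leq T^2(\mu+6)I\,m_h\ .$$
The term of (\ref{eqB}) with index $(i,j)$ is thus $c_{ij}g/S^{4i+3J}$, where
$g$ is holomorphic and, on $|q|\leq1-2/\mu$,
$$|g|\leq O(1)\,T^{4i}\,\frac{((\mu+6)I)^i}{i!}\leq
O(1)\,T^{4i}\,(e(\mu+6))^I\ .$$
It follows that $S^{4I+3J}\cdot(B\circ\varphi)$ is holomorphic and is bounded
on that disc by $O(I)\,\|R\|\,(e(\mu+6)T^4)^I$. Its expansion at $0$ starts
with $\beta_N\varphi'(0)^Nq^N$. Since $|\varphi'(0)|\geq1$ and
$-\log(1-2/\mu)\leq4/\mu$, Cauchy's inequality gives
$$\log|\beta_N|\leq\frac{4N}\mu+\log\|R\|+
I\big(1+\log(\mu+6)+4C_0\mu^\kappa\big)+O(\log N)\ .$$
Using $I\leq N/\mu^{\kappa+1}$ and (\ref{eqheight}), we obtain
$$t\log\|R\|+\log|\beta_N|\leq\frac{C_1}\mu N+O(\log N)$$
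with $C_1$ independent of $\mu$.

On the other hand, $J=\mu^{2\kappa+2}$ gives
$\delta\geq C_2(\log\mu)^{-t-1}$ in (\ref{eqdelta}), with $C_2>0$ independent
of $\mu$. We choose $\mu$ so large that $C_1/\mu<\delta$. Letting $I$ tend to
infinity then contradicts Proposition \ref{propkey}.\hfill$\Box$

\medskip
The last implication uses a special case of Andr\'e's criterion
\cite[Th\'eor\`eme 5.4.3]{An}, see also \cite[Section 2]{CDT}.

\begin{thm}[Andr\'e]\label{thmandre}
Let $A\in\mathbb Z[[X]]$ and $\Phi\in w+w^2\mathbb C[[w]]$. If $\Phi$ and
$A\circ\Phi$ both have radius of convergence larger than $1$, then $A$ is
algebraic.
\end{thm}

{\bf Proof of Theorem \ref{thmparam}, (ii) implies (iii)} Let $\varphi$ be
holomorphic and injective. Its image $\Omega$ is a simply connected proper
subdomain of $\mathbb C$, and $A$ is meromorphic on $\Omega$. Let
$P\in\mathbb Z[X]$ be the leading coefficient of a linear differential
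equation for $A$. The poles of $A$ in $\Omega$ are zeros of $P$. Hence
$A_1=P^kA\in\mathbb Z[[X]]$ is holomorphic on $\Omega$ for some $k$.

The boundary of $\Omega$ is infinite. We can thus choose an open disc $V$
which is centred at a boundary point and contains no zero of $P$. Let $W$ be
a connected component of $V\cap\Omega$. By the differential equation, the
restriction of $A_1$ to $W$ extends holomorphically to $V$.

We glue $V$ to $\Omega$ along $W$. The resulting surface $\Sigma$ is
Hausdorff, since $W$ is closed in $V\cap\Omega$. It is simply connected by van
Kampen's theorem. It carries a holomorphic extension of $A_1$ and a locally
biholomorphic projection $\pi:\Sigma\longrightarrow\mathbb C$; in particular
it is not compact. The uniformisation theorem provides a biholomorphic map
$\psi$ from a disc $|w|<\varrho\leq\infty$ onto $\Sigma$, with
$\psi(0)=0\in\Omega$ and $(\pi\circ\psi)'(0)=1$.

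The map $\psi^{-1}\circ\varphi$ is not surjective, because
$\Omega\neq\Sigma$. Schwarz's lemma gives $\varrho>|\varphi'(0)|\geq1$.
Theorem \ref{thmandre}, applied with $\Phi=\pi\circ\psi$, shows that $A_1$ is
algebraic. Hence so is $A$.\hfill$\Box$

\begin{rem}\label{remtheta}
Theorems \ref{thmrat} and \ref{thmgap} fail for real sequences. Set
$s_n=\frac1{n!}\sum_{k\in\mathbb Z}k^{2n}e^{-k^2}$ and
$(1/2)_n=(2n)!/(4^nn!)$. Then
$$\sum_{n\geq0}s_nX^n=\sum_{k\in\mathbb Z}e^{-k^2(1-X)},\qquad
\sum_{n\geq0}s_n\frac{X^n}{(1/2)_n}=
\sum_{k\in\mathbb Z}e^{-k^2+2k\sqrt X}\ .$$
These are a theta function of the modular variable and a theta function of
the elliptic variable $\sqrt X$. Both are therefore differentially
algebraic. The first has radius of convergence $1$ and the natural boundary
${\rm Re}(X)=1$, so it is not D-finite. The sequence
$\alpha_n=s_n\,n!/(1/2)_n$ thus satisfies $\limsup|\alpha_n|^{1/n}=1$, and
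its exponential series is differentially algebraic without being D-finite.

The same example shows that, for real sequences, the question of Pak and
Yeliussizov has a negative answer if $n!$ is replaced by $(1/2)_n$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e, {\it Sur la conjecture des $p$-courbures de
Grothendieck--Katz et un probl\`eme de Dwork}, in: Geometric Aspects of Dwork
Theory, de Gruyter (2004), 55--112.

\bibitem{Ba} R. Bacher, {\it On exponentials of exponential generating
series}, Algebra Number Theory {\bf 4} (2010), 919--942.

\bibitem{BC} J. P. Bell, S. Chen, {\it Power series with coefficients from a
finite set}, J. Combin. Theory Ser. A {\bf 151} (2017), 241--253.

\bibitem{BCNZ} J. P. Bell, S. Chen, K. D. Nguyen, U. Zannier, {\it
D-finiteness, rationality, and height III: multivariate P\'olya--Carlson
dichotomy}, arXiv:2306.02590.

\bibitem{BNZ} J. P. Bell, K. D. Nguyen, U. Zannier, {\it D-finiteness,
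rationality, and height}, Trans. Amer. Math. Soc. {\bf 373} (2020),
4889--4906.

\bibitem{BG} E. Bombieri, W. Gubler, {\it Heights in Diophantine Geometry},
Cambridge University Press (2006).

\bibitem{BDR} A. Bostan, L. Di Vizio, K. Raschel, {\it Differential
transcendence of Bell numbers and relatives: a Galois theoretic approach},
arXiv:2012.15292.

\bibitem{BE} M. Bousquet-M\'elou, A. Elvey Price, {\it The generating
function of planar Eulerian orientations}, arXiv:1803.08265.

\bibitem{CDT} F. Calegari, V. Dimitrov, Y. Tang, {\it The unbounded
denominators conjecture}, arXiv:2109.09040.

\bibitem{Ca} F. Carlson, {\it \"Uber Potenzreihen mit ganzzahligen
Koeffizienten}, Math. Z. {\bf 9} (1921), 1--13.

\bibitem{DR} \'E. Delaygue, T. Rivoal, {\it On primary pseudo-polynomials
(Around Ruzsa's Conjecture)}, arXiv:2102.01534.

\bibitem{HS} W. A. Harris, Y. Sibuya, {\it The reciprocals of solutions of
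linear ordinary differential equations}, Adv. Math. {\bf 58} (1985),
119--132.

\bibitem{H} A. Hurwitz, {\it \"Uber die Entwicklungskoeffizienten der
lemniskatischen Funktionen}, Math. Ann. {\bf 51} (1899), 196--226.

\bibitem{Kl} M. Klazar, {\it Bell numbers, their relatives, and algebraic
differential equations}, J. Combin. Theory Ser. A {\bf 102} (2003), 63--87.

\bibitem{LR} L. Lipshitz, L. A. Rubel, {\it A gap theorem for power series
solutions of algebraic differential equations}, Amer. J. Math. {\bf 108}
(1986), 1193--1213.

\bibitem{Pa} I. Pak, {\it Complexity problems in enumerative combinatorics},
Proc. ICM 2018; expanded version arXiv:1803.06636.

\bibitem{PZ} A. Perelli, U. Zannier, {\it On recurrent mod $p$ sequences},
J. Reine Angew. Math. {\bf 348} (1984), 135--146.

\bibitem{St} R. P. Stanley, {\it Enumerative Combinatorics}, Volume 2,
Cambridge University Press (1999).

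\end{thebibliography}

\end{document}
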